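\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\cA}{{\cal A}}
\newcommand{\Jsfnn}{J_{\text{sfnn}}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Estimating exact generating partitions from noisy data:\\
successive completion of partial colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generating partition converts a chaotic orbit into symbols without loss.
Several algorithms estimate such partitions from a time series, but none is
known to converge to one. We give an algorithm that does. For every nonatomic
ergodic measure of a $C^{1+\alpha}$ diffeomorphism with entropy below $\log A$,
it turns one orbit into a sequence of $A$-symbol grid partitions that converges
almost surely to an exact generating partition. The map, the measure and the
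entropy are unknown, and no hyperbolicity or mixing is assumed. The observations
may carry independent additive noise of any size, provided its law is known. The
bound on the entropy cannot be raised, and the smoothness cannot be lowered to
$C^1$: there, with noisy data, every estimator of finite resolution fails for
some system. The guarantees are asymptotic.
\end{abstract}

\maketitle

Can a lossless symbolic code for a dynamical system be learned by watching the
system run? To code an orbit one colors the state space with $A$ symbols and
records the color of each successive state. The coloring is a {\em generating
partition} (GP) if the doubly infinite record determines the state, apart from a
set of measure zero. Other colorings merge distinct orbits, and the invariants
computed from them can be badly wrong~\cite{bollt}.

Existence is well understood. A GP with $A$ symbols forces the Kolmogorov--Sinai
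entropy to satisfy $h\le\log A$, with equality only if the symbols are
independent and equiprobable. Conversely, Krieger~\cite{krieger} proved that an
invertible ergodic system with $h<\log A$ has such a GP, and Denker and
Keane~\cite{denkerkeane} obtained generators with negligible boundaries. These
constructions start from complete knowledge of the system. The geometric
constructions require its homoclinic tangencies~\cite{grassberger} or its
periodic orbits~\cite{davidchack}.

Kennel and Buhl~\cite{kb} proposed to work from data alone. They minimize the
fraction $\Jsfnn$ of symbolic false nearest neighbors, which are points with
similar itineraries but distant positions. Later methods use symbolic
shadowing~\cite{hirata}, statistical relaxation~\cite{bk} and ordinal
patterns~\cite{lilan}. Ghalyan, Miller and Ray~\cite{ghalyan} gave a version of
shadowing that provably reaches a local optimum of its objective. Murphy and
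Bassett~\cite{murphy} trained neural networks whose partitions capture at least
99\% of the entropy of three standard maps. To our knowledge, none of these
methods has been proved to converge to a GP as the record grows, even without
noise.

There are three obstacles to such a proof. As noted in~\cite{kb}, $h$ is unknown,
so one cannot tell how much information a candidate misses. Next, nothing ties
the best partition at one resolution to the best at the next, so the estimates
may wander forever. Finally, the ergodic theorem has no rate, so one never knows
which fine-scale statistics can already be trusted. We overcome all three for
smooth systems, and show that for $C^1$ systems the task is impossible.

The setting is as follows. Let $f$ be a $C^{1+\alpha}$ diffeomorphism,
$\alpha>0$, of a closed manifold $M$ of dimension at least two, with a nonatomic
ergodic invariant probability measure $\tilde\mu$. The coordinates are given by a
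Lipschitz map $\Phi:M\to[0,1]^d$ that is one-to-one on the support of
$\tilde\mu$. Write $T$ and $\mu$ for the map and the measure in these
coordinates. The H\'enon and Ikeda maps are included, since their restrictions to
a large disc extend to diffeomorphisms of the sphere~\cite{palais}. We observe
\begin{equation}
 z_t=x_t+\zeta_t,\qquad x_t=T^tx_0 ,
\end{equation}
where $x_0$ has law $\mu$, and the $\zeta_t$ are independent of each other and of
$x_0$, with a common law. That law is arbitrary and may be the point mass at
zero. The algorithm is given only the data, $d$, $A\ge2$ and the noise law. We
regard a partition as the function that assigns each point its symbol.

\stmt{Theorem 1} {\em At stage $N$, the algorithm described below computes from
$z_1,\dots,z_{2N}$ a coloring $\hat P_N$ of a finite grid with $A$ symbols. For
every system as above with $h<\log A$, there is almost surely an $A$-symbol GP
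$P_\infty$ of $(T,\mu)$ with the following properties.

(i) For $\mu$-almost every $x$, $\hat P_N(x)=P_\infty(x)$ for all large $N$. In
particular, $\mu(\hat P_N\ne P_\infty)\to0$.

(ii) The boundary of $P_\infty$ has $\mu$-measure zero.

(iii) For each $k$ the algorithm settles on a rule that reads a fixed finite
stretch of the $\hat P_N$-itinerary of $x$ and returns a cube of side $2^{-k}$.
For all large $N$ this cube contains $x$ with $\mu$-probability at least
$1-2^{-k}$.}
\medskip

Our criterion is that {\em a partition should be built in steps, and each step
should leave enough of the state space uncolored to carry the information that is
still missing.} Later steps write only in the uncolored region, so they cannot
undo what has been achieved. Reserving free space is familiar from proofs of
Krieger's theorem~\cite{hochman,seward}. Here we turn it into an inequality that
can be tested on data.

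Let $\cA=\{0,\dots,A-1\}$, let $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$, and
use natural logarithms. For a finite partition $Q$, the $Q$-word of length $n$ of
$x$ is $Q(x)\cdots Q(T^{n-1}x)$, and $h(Q)$ is the entropy rate of these words.
We use the Shannon--McMillan--Breiman (SMB) theorem, Rokhlin's lemma and Fano's
inequality; see~\cite{shields}. The last says that if $Q$ takes $q$ values and
can be guessed from a finite stretch of the $Q'$-itinerary with error probability
$\rho$, then
\begin{equation}
 h(Q')\ge h(Q)-H(\rho)-\rho\log q. \label{fano}
\end{equation}

Draw an offset $a$ uniformly from $[0,1]^d$, once and for all. For $j\ge1$ let
$\xi_j$ be the partition of $[0,1]^d$ into half-open cells cut out by the
hyperplanes $x^{(i)}\in a^{(i)}+2^{-j}\mathbb Z$. It has $|\xi_j|$ cells, and
$h(\xi_j)$ increases to $h$. Let $\xi_0$ be the trivial partition.

A {\em draft} is a map $P:[0,1]^d\to\cA\cup\{*\}$ that is constant on the cells
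of some $\xi_j$. The letter $*$ is a blank, and $b(P)=\mu(P=*)$. A map $P'$ {\em
extends} $P$ if $P'=P$ wherever $P$ is not blank. A {\em filling} of a word is
any word obtained by replacing all its blanks with symbols from $\cA$.

A {\em decoder of order $k$} is a map $g:\cA^{2m+1}\to(\cA\cup\{*\})\times\xi_k$,
for some $m\ge0$. It {\em fails} at $x$ if some filling $w$ of
$P(T^{-m}x)\cdots P(T^mx)$ gives $g(w)\ne(P(x),\xi_k(x))$. Let $J(P,g)$ be the
measure of the set where it fails. This is our counterpart of $\Jsfnn$. Outside
that set, points with the same symbols at times $-m,\dots,m$ lie in the same cell
of $\xi_k$, however the blanks are eventually colored. The criterion is then that
the {\em margin}
\begin{equation}
 \sigma(P,g)=b(P)\log A-[\,h-h(P)\,]-H\big(J(P,g)\big) \label{margin}
\end{equation}
be positive, where $h(P)$ counts $*$ as a letter. The first term is the capacity
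of the blanks, the second is the missing information, and the third is the cost
of not knowing exactly where the blanks are. The all-blank draft $P_0$, with the
constant decoder $g_0$ of order zero, has $J=0$ and margin $\log A-h>0$.

All terms of (\ref{margin}) are estimated from one table of word frequencies.
Given $j$, put $n=j^2$ and $\eta_j=1/(j|\xi_j|^n)$. For each word $u$ of $n$
cells of $\xi_j$ choose a continuous function $\phi_u\ge0$ on $[0,1]^{dn}$, using
products of linear ramps. We require that $\sum_u\phi_u=1$, and that $\phi_u$
equal the indicator of $u$ whenever all $n$ points are farther than $4^{-j}$ from
the hyperplanes of $\xi_j$.

The characteristic function $\kappa(\omega)$ of $n$ consecutive noise terms is
nonzero near $\omega=0$. Exponentials with frequencies that close to zero span a
dense subspace of $C([0,1]^{dn})$, because their difference quotients in $\omega$
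approximate every monomial. So we can choose a finite sum
$\psi_u({\bf x})={\rm Re}\sum_lc_le^{i\omega_l\cdot{\bf x}}$ uniformly within
$\eta_j$ of $\phi_u$, with all $\kappa(\omega_l)\neq0$, and put
\begin{equation}
 \tilde\psi_u({\bf z})={\rm Re}\sum_l
 \frac{c_l}{\kappa(\omega_l)}\,e^{i\omega_l\cdot{\bf z}} .
\end{equation}
The average of $\tilde\psi_u$ over the noise is $\psi_u({\bf x})$. Let $C_j$
bound all the $|\tilde\psi_u|$. At stage $N$ we use the largest $j=j(N)$ for
which
\begin{equation}
 |\xi_j|^{n}\le\sqrt N,\qquad (2nC_j/\eta_j)^2\le\sqrt N. \label{schedule}
\end{equation}
Then $j(N)\to\infty$. Until such a $j$ exists we output a constant coloring. Let
$\hat p_N$ be a probability vector nearest in $\ell^1$ to the vector with entries
$N^{-1}\sum_{t=1}^N\tilde\psi_u(z_t,\dots,z_{t+n-1})$.

Let $\hat b$ be the $\hat p_N$-probability that the first cell of the word is
blank. Let $\hat J$ be the $\hat p_N$-probability that the first $2m+1$ cells
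show a failure at their central position. In the manner of Katok~\cite{katok},
put
\begin{equation}
 \hat h=\frac1n\log\big(\text{least number of words with total
 $\hat p_N$-mass at least $\tfrac12$}\big).
\end{equation}
Define $\hat h(P)$ in the same way after replacing each cell by its $P$-value.
Substituting these four estimates in (\ref{margin}) gives $\hat\sigma$.

The search follows Gold's principle of identification by
enumeration~\cite{gold}. A {\em candidate at level} $k\ge1$ is a triple $(P,g,s)$
consisting of a draft, a decoder of order $k$ and a positive rational number. For
each level fix a list in which every candidate occurs infinitely often, with a
pointer that starts at its head. A candidate is {\em ready} at stage $N$ if
$j\ge k$, $P$ is constant on the cells of $\xi_j$, and $2m+1\le n$. It {\em
passes} if $P$ extends the draft accepted at level $k-1$ in this stage and
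\begin{equation}
 \hat b\le2^{-k},\qquad \hat J\le2^{-k},\qquad \hat\sigma\ge s. \label{test}
\end{equation}
Stage $N$ accepts $P_0$ at level zero and then examines the candidates under the
pointers at levels $k=1,2,\dots$ in turn:
\begin{itemize}
\item If the candidate is not ready, stop.
\item If it is ready and does not pass, advance this pointer by one place and
stop.
\item If it is ready and passes, accept its draft and go to the next level.
\end{itemize}
The output $\hat P_N$ is the last draft accepted, with its blanks colored $0$.

Two lemmas justify this procedure. The first says that the estimates are
consistent.

\stmt{Lemma 1} {\em Almost surely $\hat h\to h$ and, for all drafts and decoders
simultaneously, $\hat b\to b(P)$, $\hat J\to J(P,g)$ and $\hat h(P)\to h(P)$.
Hence $\hat\sigma\to\sigma(P,g)$.}

\pf{Proof} There are countably many drafts and decoders, so we may treat one at a
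time. The following observation replaces a rate in the ergodic theorem.

(F) If almost every $x$ lies in only finitely many of the sets $D_1,D_2,\dots$,
then almost surely the fraction of $t\le N$ with $x_t\in D_{j(N)}$ tends to zero.

To see this, apply the ergodic theorem to the fixed sets $\bigcup_{j\ge i}D_j$,
whose measures tend to zero.

Let $E_j$ be the set of $x$ for which one of $x,\dots,T^{j^2-1}x$ is within
$4^{-j}$ of a hyperplane of $\xi_j$. The mean of $\mu(E_j)$ over the offset is at
most $2dj^22^{-j}$. So almost surely $\sum_j\mu(E_j)<\infty$, and we fix such an
offset. Then almost every $x$ lies in only finitely many $E_j$, and every grid
hyperplane is $\mu$-null.

Let $p_N$ be the empirical distribution of the noise-free $\xi_j$-words of
$x_1,\dots,x_N$, of length $n$. Condition on the orbit. The average
$N^{-1}\sum_t\tilde\psi_u$ depends on at most $2N$ independent noise terms, and
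each can change it by at most $2nC_j/N$. By McDiarmid's
inequality~\cite{mcdiarmid} and (\ref{schedule}), it deviates from its mean by
more than $\eta_j$ with probability at most
\[
 2\exp[-N\eta_j^2/(2nC_j)^2]\le2e^{-\sqrt N}.
\]
There are at most $\sqrt N$ words. By the Borel--Cantelli lemma, eventually every
one of these averages is within $2\eta_j$ of the average of $\phi_u$ along the
noise-free orbit. Projection onto probability vectors at most doubles the
$\ell^1$ distance to $p_N$, so eventually
\begin{equation}
 \|\hat p_N-p_N\|_1\le\frac4j+\frac4N\,\#\{t\le N:x_t\in E_j\}. \label{tv}
\end{equation}
This tends to zero by (F). The claims for $\hat b$ and $\hat J$ now follow from
the ergodic theorem.

Next let $Q$ be a fixed draft or a fixed grid, with $q$ values, and define
$\hat h(Q)$ as above. Put $h'=h(Q)$ and fix $\theta>0$. Call a $Q$-word of length
$n$ typical if its measure is at least $e^{-n(h'+\theta/4)}$. There are at most
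$e^{n(h'+\theta/4)}$ typical words. By SMB and (F), they account for a fraction
$1-o(1)$ of the $N$ windows. With (\ref{tv}) this gives
$\limsup\hat h(Q)\le h'+\theta/4$.

For the lower bound we use a coding argument of the kind introduced by Ornstein
and Weiss~\cite{ow}. Suppose that $N$ is large and $\hat h(Q)\le h'-\theta$. By
(\ref{tv}), some set $W$ of at most $e^{n(h'-\theta)}$ words accounts for at
least a third of the windows. Describe each window by a flag (in $W$, typical, or
neither) and an index in the flagged class. The mean cost per window, in nats, is
at most
\[
 n\big[\tfrac13(h'-\theta)+\tfrac23(h'+\theta/4)+o(1)\big]
 =n\big[h'-\theta/6+o(1)\big].
\]
The windows starting in one residue class modulo $n$ cover the times $1,\dots,N$,
except for an initial segment shorter than $n$. For the cheapest class their
total cost is at most $N[h'-\theta/6+o(1)]$. Describing $W$, the class and the
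initial segment costs $o(N)$, since $q^n\le\sqrt N$. Hence the $Q$-word of $x_1$
of length $N$ lies in a nonrandom set of at most $e^{N(h'-\theta/7)}$ words. By
SMB, its measure is eventually at most $e^{-N(h'-\theta/8)}$. The probability
that both statements hold is at most $e^{-N\theta/56}$, which is summable. So
$\hat h(Q)\le h'-\theta$ occurs only finitely often. As $\theta$ is arbitrary,
$\hat h(Q)\to h(Q)$.

Merging cells cannot increase the number of words needed to hold half the mass.
Thus $\liminf\hat h\ge h(\xi_i)$ for each $i$, and $\liminf\hat h\ge h$.

The matching upper bound is the only place where smoothness is used. Ben Ovadia
and Rodriguez Hertz~\cite[Theorem 3.4]{borh} proved, for $C^{1+\alpha}$
diffeomorphisms, that the Brin--Katok formula remains true for exponentially
shrinking radii. For ergodic $\tilde\mu$ and almost every $v\in M$ their theorem
reads
\begin{equation}
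 \lim_{r\to0}\limsup_{n\to\infty}-\frac1n\log\tilde\mu
 \big\{v':{\rm dist}(f^tv,f^tv')\le e^{-rn},\ 0\le t\le n\big\}=h. \label{neut}
\end{equation}
So for almost every $v$ there is $r>0$ such that the set in (\ref{neut}) has
measure at least $e^{-n(h+\theta)}$ for all large $n$. Take $n=j^2$. For large
$j$ we have ${\rm Lip}(\Phi)\,e^{-rj^2}<4^{-j}$ and $\Phi(v)\notin E_j$, so
almost all points of that set have the same $\xi_j$-word as $\Phi(v)$. Therefore,
for almost every $x$ and all large $j$, the $\xi_j$-word of $x$ of length $j^2$
has measure at least $e^{-n(h+\theta)}$. At most $e^{n(h+\theta)}$ words have
such measure. By (F) and (\ref{tv}), their $\hat p_N$-mass tends to one. Hence
$\limsup\hat h\le h+\theta$. \eop

The second lemma says that a draft with positive margin is never a dead end. Its
proof adapts the random binning of Slepian and Wolf~\cite{sw} to a receiver who
knows neither where the blocks begin nor how the remaining blanks will be filled.

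\stmt{Lemma 2} {\em Suppose $J(P,g)\le\frac12$ and $\sigma(P,g)>0$. For every
$k\ge1$ there are a draft $P'$ extending $P$ and a decoder $g'$ of order $k$ with
$b(P')<2^{-k}$, $J(P',g')<2^{-k}$ and $\sigma(P',g')>0$.}

\pf{Proof} Write $b,J,\sigma$ for the values at $(P,g)$, and put
$\Delta=h-h(P)\ge0$ and $H^*(\rho)=H(\min\{\rho,\frac12\})$. Note that
$b\log A\ge\sigma$. Choose, in this order:
\begin{itemize}
\item $0<\beta<2^{-k}$ with $8\beta\log A\le\sigma$, so that $8\beta\le b$;
\item a grid $\xi$ refining both $P$ and $\xi_k$, with
$h-h(\xi)\le\frac14\beta\log A$;
\item $0<\epsilon<\frac18$ with $3\epsilon<2^{-k}$ and
$2H(3\epsilon)+3\epsilon\log|\xi|<\frac14\beta\log A$;
\item $0<\theta\le\beta$ with
$2\theta+\theta\log A+H^*(J+\theta)-H(J)\le\sigma/2$.
\end{itemize}
In this proof $n$ is a free parameter, to be taken large. For a word
$u=u_0\cdots u_{n-1}$ of cells of $\xi$, let $P(u)$ be the corresponding
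$P$-word. Call $u$ {\em good} if the following hold.
\begin{enumerate}
\item[(a)] $\mu(u)\ge e^{-n(h+\theta)}$ and $\mu(P(u))\le e^{-n(h(P)-\theta)}$.
\item[(b)] $P(u)$ has at least $n(b-\theta)$ blanks.
\item[(c)] With at most $n(J+\theta)$ exceptions, each position $i$ satisfies
$m\le i<n-m$, and the first output of $g$ is $P(u_i)$ on every filling of
$P(u_{i-m})\cdots P(u_{i+m})$.
\end{enumerate}
By SMB and the ergodic theorem, the good words have total measure above
$1-\epsilon$ for large $n$.

We claim that for every $w\in\cA^n$,
\begin{equation}
 \#\{u\text{ good}:\ w\text{ is a filling of }P(u)\}
 \le e^{n[\Delta+2\theta+H^*(J+\theta)]}. \label{list}
\end{equation}
Indeed, running $g$ along $w$ gives a guess at the positions of the blanks. By
(c), the guess is wrong in at most $n(J+\theta)$ places for each $u$ counted.
This leaves at most $e^{nH^*(J+\theta)}$ patterns of blanks. The pattern and $w$
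together determine $P(u)$. By (a), each $P$-word comes from at most
$e^{n(\Delta+2\theta)}$ good words, which proves (\ref{list}).

For each good $u$, form a codeword $c(u)$ from $P(u)$ as follows. Keep the first
$\ell=\lfloor\beta n\rfloor$ blanks, and replace the other blanks by uniform
random symbols, independent over all words and positions. Each codeword contains
at least $R=n(b-\theta-\beta)$ random symbols.

Since $\mu$ is ergodic and nonatomic, the strong form of Rokhlin's lemma gives a
set $G$, independent of the $\xi$-word of length $n$, such that
$G,TG,\dots,T^{n-1}G$ are disjoint and $n\mu(G)>1-\epsilon$. Remove from $G$ the
points whose word is not good. The remaining tower has measure
$n\mu(G)>1-2\epsilon$. If $x\in G$ has word $u$, put $Q(T^ix)=c(u)_i$ for
$0\le i<n$. Off the tower let $Q$ be $P$ with its blanks colored $0$. Then $Q$
extends $P$, and $b(Q)=\ell\mu(G)$ lies in $[\beta/2,\beta]$ for large $n$.

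The new decoder reads the symbols at times $-n,\dots,n$. Say that a pair $(t,u)$,
with $-n<t\le0$ and $u$ good, {\em fits} if the symbols at times $t,\dots,t+n-1$
are a filling of $c(u)$. If exactly one pair fits, the decoder returns
$(c(u)_{-t},u_{-t})$. Otherwise it returns a fixed arbitrary value.

Fix $x$ in the tower. Its {\em true pair} consists of the starting time and the
word of its current passage through the tower. That pair fits every filling of
the $Q$-itinerary of $x$, and it yields $(Q(x),\xi(x))$. We bound the
probability, over the codewords, that another pair fits some filling.

Fix $t$. The times $t,\dots,t+n-1$ meet at most two passages through the tower,
with words $u'$ and $u''$, say. They therefore contain at most $2\ell$ blanks,
whose positions do not depend on the random symbols. Fix one of the at most
$A^{2\ell}$ ways to fill them. The resulting word $w$ depends on the codewords
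only through $c(u')$ and $c(u'')$.

First let $u\notin\{u',u''\}$, and condition on $c(u')$ and $c(u'')$. Then
$(t,u)$ can fit only if $u$ is counted in (\ref{list}), and in that case it fits
with probability at most $A^{-R}$.

Now let $u\in\{u',u''\}$, with $(t,u)$ not the true pair. A fit requires each
random symbol $c(u)_i$ to equal $w_i$, which is either a constant or a random
symbol. It is never the symbol $c(u)_i$ itself. That would mean that a passage
with word $u$ starts at time $t$, making $(t,u)$ the true pair. Draw an arrow
from $c(u)_i$ to $w_i$. Each vertex has at most one outgoing arrow and there are
no loops, so the cycles are disjoint and have length at least two. Deleting one
arrow from each cycle leaves at least $R/2$ equations. These can be ordered so
that each involves a random symbol absent from all the earlier ones. The
probability of a fit is therefore at most $A^{-R/2}$.

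Summing over $t$, the fillings and $u$, the probability of a false fit is at most
\[
 nA^{2\ell}\Big(e^{n[\Delta+2\theta+H^*(J+\theta)]}A^{-R}+2A^{-R/2}\Big)
 \le n\big(e^{-n\sigma/8}+2A^{-\beta n}\big),
\]
by (\ref{margin}) and the choice of $\beta$ and $\theta$. This tends to zero
uniformly in $x$. By Fubini's theorem, for large $n$ there is a choice of
codewords for which the decoder returns $(Q(x),\xi(x))$ from every filling,
outside a set of $x$ of measure less than $3\epsilon$.

Fix this choice. Let $g'$ be the decoder with its second output replaced by the
cell of $\xi_k$ containing it. Then $J(Q,g')<3\epsilon<2^{-k}$. By (\ref{fano}),
$h(Q)\ge h(\xi)-H(3\epsilon)-3\epsilon\log|\xi|$, and so
\[
 \sigma(Q,g')\ge\tfrac12\beta\log A-\tfrac14\beta\log A
 -2H(3\epsilon)-3\epsilon\log|\xi|>0 .
\]

It remains to make $Q$ a draft. The set $\{P=*\}$ is a union of grid cells. On it
we may replace $Q$ by a function constant on the cells of a fine grid, changing
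it on a set of arbitrarily small measure $\delta$. The result $P'$ extends $P$.
The change in $b$ is at most $\delta$, the change in $J$ is at most
$(2n+1)\delta$, and the change in the entropy rate tends to zero with $\delta$ by
(\ref{fano}). The three strict inequalities persist for small $\delta$. \eop

\pf{Proof of Theorem 1} Work on the event of Lemma~1. We show by induction on $k$
that the pointer at level $k$ comes to rest at a candidate $(P_k,g_k,s_k)$ that
is accepted at all large stages and satisfies
\begin{equation}
 P_k\text{ extends }P_{k-1},\qquad b(P_k)\le2^{-k},\qquad
 J(P_k,g_k)\le2^{-k},\qquad\sigma(P_k,g_k)>0. \label{limit}
\end{equation}
Suppose this holds below level $k$. Then level $k$ is examined at every large
stage, always against the same draft $P_{k-1}$. Lemma~2 applies to
$(P_{k-1},g_{k-1})$, including the case $k=1$. It supplies a candidate, with any
rational $0<s<\sigma(P',g')$, whose true statistics satisfy (\ref{test})
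strictly. By Lemma~1 this candidate passes at all large stages.

If the pointer advanced infinitely often, it would reach this candidate at such a
stage and never move again, a contradiction. So the pointer comes to rest,
perhaps at some other candidate. That candidate is eventually ready, and from
then on it always passes. Letting $N\to\infty$ in (\ref{test}) gives
(\ref{limit}).

The blank sets of the $P_k$ decrease to a null set. Put $P_\infty(x)=P_k(x)$
whenever the latter is not blank, and $P_\infty=0$ on that null set. Almost every
$x$ is interior to a colored cell of some $P_k$, which gives (ii).

Fix $k$. At large stages the levels above $k$ may still accept unreliable drafts,
but every such draft extends $P_k$. Thus both $\hat P_N$ and $P_\infty$ extend
$P_k$, which gives (i). Their itineraries are fillings of the $P_k$-itinerary. So
$g_k$ recovers $\xi_k(x)$ from either of them, outside a set of measure at most
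$2^{-k}$. This gives (iii).

Finally, by the Borel--Cantelli lemma, almost every $x$ is decoded correctly by
$g_k$ for all large $k$. Two such points with the same $P_\infty$-itinerary share
a cell of $\xi_k$ for all large $k$, and hence coincide. So $P_\infty$ is a GP.
\eop

The limit also attains the ideal value of the statistic of~\cite{kb}. There the
past and future symbols of $x_t$ are read as the base-$A$ digits of a point $y_t$
in the unit square. The distance from $x_t$ to the state whose $y$ is nearest to
$y_t$ is ranked among all two-point distances, and $\Jsfnn$ is the fraction of
ranks above a threshold $\eta>0$.

\stmt{Corollary} {\em For $P_\infty$, evaluated with full itineraries on an
independent noise-free orbit of length $N$, $\Jsfnn\to0$ almost surely for every
$\eta>0$.}

\pf{Proof} Eventually constant itineraries form a null set, so $x\mapsto y$ is
one-to-one almost everywhere, and the $y_t$ are distinct. By Lusin's theorem the
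inverse map is uniformly continuous on a compact set $K$ of probability above
$1-\epsilon$. For each $\delta>0$, only boundedly many $y_t$ are farther than
$\delta$ from their nearest neighbor. A point of the plane is the nearest
neighbor of at most six others. Hence, for all but a fraction $7\epsilon+o(1)$ of
the times, $y_t$ and its neighbor both lie in $K$ and are within $\delta$ of each
other. Given $r>0$, a small enough $\delta$ makes the corresponding states closer
than $r$. Since $\mu$ has no atoms, such distances have rank below $\eta$ for
small $r$ and large $N$. Now let $\epsilon\to0$. \eop

Is the smoothness in Theorem~1 needed, or would a better algorithm do without it?
Say that an estimator has {\em finite resolution} if, given its internal random
seed, it chooses its outputs from a countable list of $A$-symbol partitions whose
boundaries have zero volume. This covers our algorithm, polygonal partitions with
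rational vertices, and the radial-basis partitions of~\cite{kb} with rational
parameters. No limit is placed on computation.

\stmt{Theorem 2} {\em Let $A\ge2$ and $d=3$, and let the noise have a density,
however concentrated. For every estimator of finite resolution there are an
area-preserving $C^1$ diffeomorphism of a sphere in $[0,1]^3$ and a nonatomic
ergodic measure $\mu$ with $h<\log A$ for which the estimator fails: there is no
GP $P_\infty$, even a random one, such that $\mu(\hat P_N\ne P_\infty)\to0$ in
probability.}
\medskip

The dynamical input is due to Downarowicz and Newhouse~\cite{dn}. We use it in
the form of property ${\cal S}_n$ in~\cite[Sec.~3.2]{ct}. For a generic
area-preserving $C^1$ diffeomorphism of the sphere there is $\chi_0>0$ such that
the set ${\cal O}$ of hyperbolic periodic orbits $p$ with Lyapunov exponent
$\chi(p)>\chi_0$ is nonempty and has the following property. For each
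$p\in{\cal O}$ and all large $n$ there is a zero-dimensional hyperbolic basic set
$\Lambda(p,n)$ such that:
\begin{itemize}
\item it carries an ergodic measure of entropy above $\chi(p)-1/n$;
\item all its periodic orbits have exponent above $\chi(p)-1/n$;
\item all its ergodic measures are within $1/n$ of the periodic measure $\mu_p$,
in a metric for the weak topology.
\end{itemize}
Thus a fixed amount of entropy can hide arbitrarily close to a periodic orbit.

\pf{Proof of Theorem 2} Fix such a map and $0<h_0<\min\{\chi_0,\log A\}$. For
large $n$, $\Lambda(p,n)$ is conjugate to an irreducible subshift of finite type
with entropy above $h_0$, and its periodic orbits belong to ${\cal O}$. It
therefore carries an ergodic measure $\nu_{p,n}$ of entropy exactly $h_0$. This
measure is nonatomic and is a weak limit of periodic measures from ${\cal O}$.
Also $\nu_{p,n}\to\mu_p$. So the two countable families $\{\mu_p\}$ and
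$\{\nu_{p,n}\}$ are dense in one and the same compact set $Z$ of invariant
measures.

Fix one sequence of grids $\xi_j$. Call $\mu\in Z$ {\em regular} if it gives zero
mass to their hyperplanes and, for almost every seed, to the boundaries of all
the listed partitions. By Fubini's theorem, after a suitable small translation of
the sphere all the $\mu_p$ and $\nu_{p,n}$ are regular. Regularity is the
vanishing of countably many nonnegative upper semicontinuous functions of $\mu$.
So the regular measures form a dense $G_\delta$ subset of $Z$.

The ergodic measures and the nonatomic measures are also $G_\delta$ sets, and
they are dense because they contain the $\nu_{p,n}$. On regular measures each
$h_\mu(\xi_j)$ is upper semicontinuous. Hence the regular measures of entropy
zero, namely those with $h_\mu(\xi_j)<1/j$ for all $j$, form a $G_\delta$ set. It
is dense because it contains the $\mu_p$. Let $Y$ be the set of regular, ergodic,
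nonatomic $\mu\in Z$ with $h_\mu<\log A$. Then $Y$ contains a dense $G_\delta$
subset of $Z$, so it is a Baire space. It also contains every $\nu_{p,n}$.

Because the noise has a density, the probability of any event concerning finitely
many observations is a continuous function of $x_0$. Given the seed, the pair
$(\hat P_L,\hat P_N)$ takes countably many values. By Scheff\'e's lemma its law
is therefore continuous in total variation as $\mu$ varies weakly. Also
$\mu(Q\ne Q')$ is continuous at any $\mu$ for which the boundaries of $Q$ and
$Q'$ are null. By dominated convergence,
\[
 D_{L,N}(\mu)={\mathbb E}_\mu\big[\mu(\hat P_L\ne\hat P_N)\big]
\]
is continuous on $Y$.

Suppose the estimator succeeds for every $\mu\in Y$. Choose $0<\epsilon<\frac12$
with $H(\epsilon)+\epsilon\log A<h_0/2$. The relatively closed sets
\[
 Y_L=\{\mu\in Y: D_{L,N}(\mu)\le\epsilon\text{ for all }N\ge L\}
\]
cover $Y$. So some $Y_L$ contains $U\cap Y$ for a nonempty open set $U\subset Z$.
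Choose $\mu_p\in U$ and write $\nu_n=\nu_{p,n}$. For large $n$ we have
$\nu_n\in Y_L$. Letting $N\to\infty$ gives
${\mathbb E}_{\nu_n}[\nu_n(\hat P_L\ne P_\infty)]\le\epsilon$, where $P_\infty$
is the limiting GP for $\nu_n$. A GP has entropy rate $h_0$, so (\ref{fano}) and
the concavity of $H$ give
\begin{equation}
 {\mathbb E}_{\nu_n}\big[h_{\nu_n}(\hat P_L)\big]>h_0/2. \label{contra}
\end{equation}

On the other hand, for almost every seed the boundary of each listed partition
$Q$ is $\mu_p$-null. Upper semicontinuity then gives
$\limsup_nh_{\nu_n}(Q)\le h_{\mu_p}(Q)=0$. Given the seed, the law of $\hat P_L$
converges in total variation as $\nu_n\to\mu_p$, and all these entropy rates are
at most $\log A$. So the left side of (\ref{contra}) tends to zero, a
contradiction. \eop

The limits of Theorem~1 should be kept in view. It gives no rate of convergence,
and the algorithm never announces that a level has settled. The search is
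exhaustive and the resolution grows very slowly, so the procedure as stated is no
substitute for the heuristics of~\cite{kb,hirata,ghalyan,murphy} on short
records. The limit $P_\infty$ depends on the data and may have infinitely many
pieces. It is a GP for the noise-free system: applying it to the noisy points
$z_t$ does not recover the noise-free symbols, and individual states cannot in
general be denoised~\cite{lalley}.

Two extensions need no new argument. If the $x_t$ are delay vectors of a scalar
signal, the noise in neighboring vectors is shared. A block of such vectors is
still a function of one block of consecutive readings, so the same deconvolution
applies to that block. Second, smoothness entered only through (\ref{neut}). If
$h$ is known, or any almost surely consistent estimate of it replaces $\hat h$,
Theorem~1 holds for every invertible measurable map of the cube with a nonatomic
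ergodic measure and $h<\log A$, including piecewise linear maps such as Lozi's.
The unknown entropy, which Kennel and Buhl identified as a practical difficulty,
is thus the only obstruction to learning a generating partition in the limit.

\begin{thebibliography}{99}
\bibitem{bollt} E. M. Bollt, T. Stanford, Y.-C. Lai, and K. \.Zyczkowski, Phys.
Rev. Lett. {\bf 85}, 3524 (2000).
\bibitem{krieger} W. Krieger, Trans. Amer. Math. Soc. {\bf 149}, 453 (1970).
\bibitem{denkerkeane} M. Denker and M. Keane, Israel J. Math. {\bf 34}, 139
(1979); see also M. Denker, Ast\'erisque {\bf 49}, 23 (1977).
\bibitem{grassberger} P. Grassberger and H. Kantz, Phys. Lett. A {\bf 113}, 235
(1985).
\bibitem{davidchack} R. L. Davidchack, Y.-C. Lai, E. M. Bollt, and M. Dhamala,
Phys. Rev. E {\bf 61}, 1353 (2000).
\bibitem{kb} M. B. Kennel and M. Buhl, Phys. Rev. Lett. {\bf 91}, 084102 (2003);
arXiv:nlin/0304054.
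\bibitem{hirata} Y. Hirata, K. Judd, and D. Kilminster, Phys. Rev. E {\bf 70},
016215 (2004).
\bibitem{bk} M. Buhl and M. B. Kennel, Phys. Rev. E {\bf 71}, 046213 (2005).
\bibitem{lilan} H. Li and Y. Lan, arXiv:2607.14490 (2026).
\bibitem{ghalyan} N. F. Ghalyan, D. J. Miller, and A. Ray, Neural Comput.
{\bf 30}, 2500 (2018).
\bibitem{murphy} K. A. Murphy and D. S. Bassett, Phys. Rev. Lett. {\bf 132},
197201 (2024); arXiv:2311.04896.
\bibitem{palais} R. S. Palais, Proc. Amer. Math. Soc. {\bf 11}, 274 (1960).
\bibitem{hochman} M. Hochman, J. Eur. Math. Soc. {\bf 21}, 271 (2019);
arXiv:1508.02335.
\bibitem{seward} B. Seward, Invent. Math. {\bf 215}, 265 (2019);
arXiv:1405.3604.
\bibitem{shields} P. C. Shields, {\em The Ergodic Theory of Discrete Sample
Paths} (American Mathematical Society, Providence, 1996).
\bibitem{katok} A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).
\bibitem{gold} E. M. Gold, Inform. Control {\bf 10}, 447 (1967).
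\bibitem{mcdiarmid} C. McDiarmid, in {\em Surveys in Combinatorics, 1989}
(Cambridge University Press, Cambridge, 1989), p.~148.
\bibitem{ow} D. S. Ornstein and B. Weiss, Ann. Probab. {\bf 18}, 905 (1990).
\bibitem{borh} S. Ben Ovadia and F. Rodriguez Hertz, {\em Neutralized local
entropy and dimension bounds for invariant measures}, Int. Math. Res. Not.
(2024); numbering as in arXiv:2302.10874.
\bibitem{sw} D. Slepian and J. K. Wolf, IEEE Trans. Inform. Theory {\bf 19}, 471
(1973).
\bibitem{dn} T. Downarowicz and S. Newhouse, Invent. Math. {\bf 160}, 453 (2005).
\bibitem{ct} T. Catalan and A. Tahzibi, Ergodic Theory Dynam. Systems {\bf 34},
1503 (2014); numbering as in arXiv:1011.2441.
\bibitem{lalley} S. P. Lalley, Ann. Statist. {\bf 27}, 461 (1999).
\end{thebibliography}

\end{document}
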